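\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Deterministic Streaming Connectivity with Bounded Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space that a deterministic single-pass algorithm needs to
decide \textsf{Connectivity} when an $n$-vertex multigraph is presented as a
stream of edge insertions and at most $K$ edge deletions. Up to poly-log
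factors, the answer is $n\cdot K^{2/5}$ bits for every $K\le n^{5/2}$. In
particular, streams with $n^2$ deletions require $\tilde\Theta(n^{9/5})$ bits,
and $n^{5/2}$ deletions is the threshold at which nothing substantially better
than storing the graph is possible.

Our main contribution is the lower bound. It holds for arbitrary, not
necessarily linear, algorithms, even if all insertions precede all deletions.
It follows from a statement about dense families of graphs: given
$\tilde O(\sqrt n)$ families, each of density $2^{-n^2/\mathrm{polylog}\, n}$,
we can pick two graphs from each family so that, on some cut, the sum of the
second graphs strictly dominates the sum of the first graphs, pair by pair.
To prove this, we equip the families with subgaussian distributions in a common
geometry, and then steer a sum of differences to within poly-log
$\ell_\infty$-distance of a random rank-one target. The matching algorithm
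combines cut sparsifiers with a linear sketch. Its space bound equals the one
that Parter and Tzalik recently obtained for static fault-tolerant oracles.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once, from left to right, and tries to
retain far fewer bits than it has read.

\smallskip
\noindent\textbf{Graph Streams.}
\textsf{Connectivity} is the basic problem of the graph streaming literature.
Without deletions, it suffices to keep a spanning forest, and $\Omega(n)$ bits
are necessary~\cite{hrr98}. With deletions, the linear sketches of Ahn, Guha
and McGregor~\cite{agm12} solve the problem with $\tilde O(n)$ bits. These
sketches are randomized, and it is natural to ask what can be done without
randomness.

For the \emph{search} problem there is a standard obstacle: a deterministic
algorithm that reports a surviving edge can be run repeatedly, deleting the
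reported edge each time, until it has revealed the whole graph
(see~\cite{ack21}). No such argument is available for the \emph{decision}
problem. An answer of one bit does not name an edge, and an edge that is not
known to be present cannot be deleted.

\smallskip
\noindent\textbf{Bounded-deletion Graph Streams.}
Following Khanna, Konrad and Dark~\cite{kkd25}, we parameterize a stream by an
upper bound $K$ on its number of deletions. The usual route to lower bounds for
streams with deletions is to convert the algorithm into a linear
sketch~\cite{lnw14,ahlw16}. These conversions use very long streams, and
Kallaugher and Price~\cite{kp20} showed that short streams can be much easier
than linear sketching. Determining the dependence on $K$ therefore calls for a
direct argument.

\smallskip
\noindent\textbf{The Connectivity Problem.}
Let $f(n,K)$ denote the deterministic single-pass space complexity of deciding
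\textsf{Connectivity} with at most $K$ deletions. The closest earlier work
concerns \emph{fault-tolerant connectivity oracles}, which see the whole graph
first and receive up to $K$ deletions afterwards. Every streaming algorithm
yields such an oracle. Khanna, Konrad and Putterman~\cite{kkp27} gave
deterministic oracles of size $\tilde O(n\sqrt K)$. Parter and
Tzalik~\cite{pt26} improved this to $\tilde O(nK^{2/5})$. For an unrestricted
number of failures, they gave an oracle of size $\tilde O(n^{7/4})$ and a lower
bound of $\tilde\Omega(n^{3/2})$; see~\cite{dec26} for subsequent work on
efficient decoding.

Thus $f(n,n^2)=\tilde\Omega(n^{3/2})$ was known, and the oracle upper bound
shows that oracles for simple graphs cannot yield more than
$\tilde\Omega(n^{7/4})$, however large $K$ is. How does $f(n,K)$ grow with $K$,
and when does it become quadratic? We answer both questions.

\subsection{Our Results}
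We show that $f(n,K)=\tilde\Theta(n\cdot K^{2/5})$ for $1\le K\le n^{5/2}$. Our
main result is the lower bound.

\begin{theorem}\label{thm:lb}
Let $1\le K\le n^{5/2}$. Every deterministic single-pass algorithm that decides
\textsf{Connectivity} in multigraph streams with at most $K$ deletions uses
$\tilde\Omega(n\cdot K^{2/5})$ bits. This holds even for streams of polynomial
length in which all insertions precede all deletions.
\end{theorem}

The upper bound carries the space bound of~\cite{pt26} over from oracles to
streams. We claim no novelty for its exponent, and include a short proof to
make the characterization self-contained.

\begin{theorem}\label{thm:ub}
Let $1\le K\le n^{5/2}$. There is a deterministic single-pass algorithm that
computes the connected components in multigraph streams of polynomial length
with at most $K$ deletions, using $\tilde O(n\cdot K^{2/5})$ bits.
\end{theorem}

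For $K\ge n^{5/2}$, Theorem~\ref{thm:lb} gives $\tilde\Omega(n^2)$, which is
matched by storing all multiplicities. We point out two limitations. The hard
streams contain parallel edges, with multiplicities $\tilde O(K^{1/5})$, so we
do not settle the problem for simple graphs. Also, the algorithm uses
exhaustive search and is efficient only in terms of space.

\subsection{Techniques}
\subparagraph{The Algorithm.}
We keep one $(1\pm\eps)$-cut sparsifier for the insertions and one for the
deletions. Together they certify that a cut has only $O(\eps K)$ surviving
edges. A linear sketch with $\tilde O(\sqrt{\eps K})$ bits per vertex then
decides whether such a cut is empty. The two costs balance at
$\eps=K^{-1/5}$.

\subparagraph{Space Lower Bound.}
The central case is $K\approx n^{5/2}$. We insert about $\sqrt n$ graphs, one
after another. If the algorithm uses $n^2/\mathrm{polylog}\,n$ bits, then the
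$i$th graph can be replaced by any member of a dense family $\F_i$ without
changing the final memory state. We look for $x_i,x_i'\in\F_i$ and a cut on
which $z=\sum_i(x_i'-x_i)$ is nonnegative and not zero. Deleting the cut edges
of $\sum_i x_i$ is then legal in both streams, and empties the cut in only one
of them.

A family can restrict $x_i'-x_i$ severely. It may fix some coordinates, impose
linear equations, fix a hash value, or fix all cut sizes up to about $n^{3/2}$.
The last restriction is the reason why $\sqrt n$ families are needed. The main
difficulty is that adding $\sqrt n$ differences creates noise of magnitude
$n^{1/4}$ in each coordinate, whereas the drift that we can afford is
poly-logarithmic, and a single negative coordinate on the cut is fatal.

\subparagraph{A Common Geometry.}
We first choose a distribution on each family by minimizing one joint
objective. The optimality conditions show that all these distributions are
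subgaussian with respect to their \emph{average covariance} $\Sigma$. They also
show that $\Sigma$ is close to the identity in every row, apart from a few
\emph{frozen} coordinates on which $z$ vanishes exactly. If $\chi$ is the
$\pm1$ pattern of a random cut, then $\Sigma\chi$ is positive on every unfrozen
pair of the cut. This vector is our target.

\subparagraph{Steering.}
Tilting the distributions moves their means. We show that a group of families
can hit any typical target in expectation, using tilts that keep the
distributions subgaussian and move their means only slightly. The resulting
error has two parts. One is small in both $\ell_2$ and $\ell_\infty$. The other
is subgaussian, and is therefore itself a typical target for the next group.
Five groups produce the drift, and $O(\log n)$ groups of decreasing size cancel
the noise.

Several ingredients are borrowed. Fixing a popular sequence of memory states is
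as in Hosseini, Lovett and Yaroslavtsev~\cite{hly19}. Sampling from a convex
combination is Maurey's empirical method. Lemma~\ref{lem:gauss} uses the
computation behind Banaszczyk's tail bounds~\cite{b93}. For smaller $K$ we use
disjoint blocks and confine the deletions to one block, as in~\cite{kkd25}.

\subsection{Outline}
Section~\ref{sec:prelim} collects definitions and the results that we cite.
Section~\ref{sec:alg} proves Theorem~\ref{thm:ub}. Section~\ref{sec:lb} derives
Theorem~\ref{thm:lb} from an approximation lemma, which is proved in
Section~\ref{sec:approx}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subparagraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\gamma$ for a standard Gaussian
vector, $H$ for entropy in nats, and $\avg_i$ for an average over $i$. A set is
\emph{$\delta$-separated} if its points have pairwise distances at least
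$\delta$. A quantity is \emph{poly-logarithmic} if it is at most
$(\ln n)^{O(1)}$, and $\tilde O,\tilde\Omega$ hide such factors.

\subparagraph{Bounded-deletion Graph Streams.}
The vertex set $V$ and the bound $K$ are known in advance. An update inserts or
deletes one copy of an edge, and no multiplicity ever becomes negative. Space
is the number of bits kept between updates.

\begin{fact}[\cite{bss12} with merge-and-reduce, see~\cite{m14}]\label{fact:spars}
For an insertion-only multigraph stream of polynomial length, a weighted graph
that preserves all cuts up to a factor $1\pm\eps$ can be maintained
deterministically with $\tilde O(n/\eps^2)$ bits.
\end{fact}

\subparagraph{Subgaussian Vectors.}
A random vector $X\in\R^N$ is \emph{$v$-subgaussian} if
$\Exp e^{\ip{\theta}{X-\Exp X}}\le e^{v\|\theta\|^2/2}$ for all $\theta$. We
use the following standard properties~\cite{v18}.
\begin{enumerate}
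\item $\Cov X\preceq vI$, and
$\Pr[\ip{\theta}{X-\Exp X}\ge t\|\theta\|]\le e^{-t^2/2v}$. The parameter $v$
is additive over independent sums.
\item For every event $\mathcal E$, we have
$\|\Exp[X\mid\mathcal E]-\Exp X\|^2\le 2v\ln(1/\Pr[\mathcal E])$.
\item If $\Pr[\mathcal E]\ge1-1/n\ge 1/2$, then $X$ conditioned on $\mathcal E$
is $O(v)$-subgaussian and has covariance at least $\Cov X-O(v/\sqrt n)I$. (The
second claim is Cauchy--Schwarz with fourth moments.)
\end{enumerate}
We also need five classical results.
\begin{description}
\item[Sudakov~\cite{v18}.] If $v_1,\dots,v_M$ are $\zeta$-separated, then
$\Exp\max_j\ip{\gamma}{v_j}=\Omega(\zeta\sqrt{\ln M})$.
\item[Talagrand~\cite{v18}.] If $X$ is centered and $v$-subgaussian, then
$\Exp|X|^2=O(v)\cdot\Exp|\gamma|^2$ for every seminorm $|\cdot|$.
\item[Pisier~\cite{p89}.] For every norm $|\cdot|$ on $\R^N$, $N\ge2$, and every
bounded measurable $g:\R^N\to\R^N$, the matrix $W=\Exp[g(\gamma)\gamma^T]$
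satisfies $\Exp|W\gamma|^2=O(\log^2N)\cdot\Exp|g(\gamma)|^2$.
\item[Bonami~\cite{o14}.] A polynomial $Z$ of degree two in independent uniform
signs satisfies $(\Exp|Z|^p)^{1/p}\le(p-1)(\Exp Z^2)^{1/2}$ for $p\ge2$.
\item[Matrix Chernoff~\cite{t11}.] Suppose $N\times N$ matrices
$0\preceq C_i\preceq LI$ have average $I$. The average of $q$ of them, sampled
without replacement, is $\succeq I/2$ with probability at least
$1-Ne^{-q/8L}$.
\end{description}

\begin{lemma}\label{lem:super}
Let $X\in\R^N$ be centered and $L$-subgaussian with covariance $C$. Then
$\Exp|C\gamma|\le O(\sqrt L\log N)\cdot(\Exp|X|^2)^{1/2}$ for every seminorm
$|\cdot|$.
\end{lemma}
\begin{proof}
By continuity we may assume that $|\cdot|$ is a norm, with dual $|\cdot|'$.
Choose $g$ with $|g(\gamma)|'\le1$ and $\ip{g(\gamma)}{C\gamma}=|C\gamma|$, and
let $W=\Exp[g(\gamma)\gamma^T]$. Then
\[
\Exp|C\gamma|=\tr(CW)=\Exp\ip{WX}{X}\le(\Exp|WX|'^2)^{1/2}(\Exp|X|^2)^{1/2}.
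\]
By the results of Talagrand and Pisier,
$\Exp|WX|'^2=O(L)\cdot\Exp|W\gamma|'^2=O(L\log^2N)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\mathcal X\subset\R^N$ be finite, let $Q\succ0$, and let $c$ maximize
$Z(c)=\sum_{x\in\mathcal X}e^{-(x-c)^TQ(x-c)/2}$. The distribution on
$\mathcal X$ proportional to the terms of $Z(c)$ has mean $c$ and satisfies
$\Exp e^{\ip{\theta}{x-c}}\le e^{\theta^TQ^{-1}\theta/2}$ for all $\theta$.
Every distribution $\nu$ on $\mathcal X$ that minimizes
$-H(\nu)+\frac12\tr(Q\Cov\nu)$ has this form.
\end{lemma}
\begin{proof}
We have
$1\ge Z(c+Q^{-1}\theta)/Z(c)=\Exp e^{\ip{\theta}{x-c}-\theta^TQ^{-1}\theta/2}$.
Letting $\theta\to0$ shows that the mean is $c$. For the last claim, note that
$\tr(Q\Cov\nu)=\min_c\Exp_\nu(x-c)^TQ(x-c)$. For fixed $c$, the minimum of
$-H(\nu)+\frac12\Exp_\nu(x-c)^TQ(x-c)$ is $-\ln Z(c)$, and it is attained only
by the distribution proportional to the terms of $Z(c)$.
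\end{proof}

\section{An $\tilde O(n\cdot K^{2/5})$ Space Algorithm for \textsf{Connectivity}}
\label{sec:alg}
\subsection{Description of the Algorithm}
Let $\eps=K^{-1/5}/2$ and $d=\lceil\sqrt{16\eps K}\,\rceil$, and let $p$ be the
least prime above $n+d^2$. Call a nonzero antisymmetric integer $n\times n$
matrix $Y$ \emph{small} if $\sum_{u,v}|Y_{uv}|\le d^2$ and no row contains both
a positive and a negative entry. Lemma~\ref{lem:hash} below provides a matrix
$\Phi$ over $\mathbb F_p$, with $n$ rows and $O(d\log n)$ columns, such that
$\Phi^TY\Phi\ne0$ for every small $Y$. We find $\Phi$ by exhaustive search.

Let $M$ be the symmetric matrix of current multiplicities. The algorithm
maintains $M\Phi \bmod p$. It also maintains sparsifiers $\tilde I$ and
$\tilde D$ of the multigraph $I$ of insertions and the multigraph $D$ of
deletions. We write $I(S)$ for the weight of the cut $(S,V\setminus S)$ in $I$,
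and similarly for the other graphs.

For $S\subseteq V$, let $J_S$ be the diagonal indicator matrix of $S$ and put
$Y_S=J_SM-MJ_S$. The entry $(u,v)$ of $Y_S$ is $M_{uv}$ if $u\in S\not\ni v$,
is $-M_{uv}$ if $v\in S\not\ni u$, and is zero otherwise. At the end of the
stream we can compute
$\Phi^TY_S\Phi=(J_S\Phi)^T(M\Phi)-(M\Phi)^T(J_S\Phi)$. We \emph{accept} $S$ if
\[
\tilde I(S)-\tilde D(S)\le2\eps K\qquad\text{and}\qquad\Phi^TY_S\Phi=0 .
\]
Two vertices are reported as connected if no accepted set separates them.

\subsection{Analysis}
Two-sided sketches of sparse matrices appear in~\cite{dsbn15}, and counting
low-rank matrices through sparse bases is an idea from~\cite{grw18}.

\begin{lemma}\label{lem:hash}
A matrix $\Phi$ as above exists.
\end{lemma}
\begin{proof}
For a small $Y$, let $R$ be the set of indices whose row (equivalently, column)
has more than $2d$ nonzero entries. Then $|R|\le d$. Let $Y_0$ be $Y$ with the
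rows and columns in $R$ set to zero. The matrix $\Phi$ is the concatenation of
the blocks constructed in the following two cases.

\emph{Case $Y_0\ne0$.} Let $U_1,U_2$ be uniformly random $n\times57d$ matrices.
Fix $R$ and $Y_0$. Let $\ell=56d$, let $r_0$ be the rank of $Y_0$ over
$\mathbb F_p$, and let $r=\min(r_0,\ell)$. Expose the rows of $U_1,U_2$ in $R$.
Taking linear combinations of columns gives independent $n\times\ell$ matrices
$U_1',U_2'$ that are zero on $R$ and uniform elsewhere. If $U_1^TYU_2=0$ for
some $Y$ with the given $R$ and $Y_0$, then $U_1'^TY_0U_2'=0$.

By a rank factorization of $Y_0$, and conditioning on $r_0-r$ of its terms,
this event asks that $F^TG$ equal a fixed matrix, where $F,G$ are independent
uniform $r\times\ell$ matrices. The rank of $F$ is below $r/2$ with probability
at most $2^rp^{-r\ell/4}$. Otherwise the event has probability at most
$p^{-r\ell/2}$. The total is at most $2^{r+1}p^{-14dr}$.

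If $r=r_0$, then $Y_0$ is determined by $r$ rows and $r$ columns that meet in
an invertible submatrix, which leaves $(n(np)^{2d})^{2r}\le p^{10dr}$ choices.
If $r=\ell$, there are at most $(n^2p)^{d^2}\le p^{10dr}$ choices. There are at
most $p^d$ sets $R$. As $\sum_{r\ge1}2^{r+1}p^{-3dr}<1$, some $U_1,U_2$ satisfy
$U_1^TYU_2\ne0$ for all $Y$ in this case.

\emph{Case $Y_0=0$.} Take $O(d\log n)$ subsets $T\subseteq V$ such that, for
all disjoint $X,R\subseteq V$ with $|X|=d$ and $|R|\le d$, some $T$ meets $X$
and misses $R$. Random sets of density $1/2d$ work by a union bound. Since
$Y\neq0$, there is some $u\in R$, and its row has more than $d$ nonzero entries
outside $R$. Choose $T$ that contains one of them and misses $R$. Then
$Y\mathbf 1_T$ is supported on $R$, and its entry at $u$ is a nonzero integer
of absolute value less than $p$. Hence $U_3^TY\mathbf 1_T\ne0$, where $U_3$ is
an $n\times d$ Vandermonde matrix. We include $U_3$ and all $\mathbf 1_T$ in
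$\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The space is $\tilde O(n/\eps^2+nd)=\tilde O(nK^{2/5})$. Let $z=I(S)-D(S)$ be
the number of surviving edges that leave $S$. If $z=0$, then $Y_S=0$ and
$\tilde I(S)-\tilde D(S)\le2\eps D(S)\le 2\eps K$, so $S$ is accepted.
Conversely, let $S$ be accepted. Then
$(1-\eps)(z+D(S))-(1+\eps)D(S)\le2\eps K$, which gives $z\le8\eps K$. If $z>0$,
then $Y_S$ is small, contradicting $\Phi^TY_S\Phi=0$. The accepted sets are
therefore exactly the unions of components.
\end{proof}

\section{Space Lower Bound for \textsf{Connectivity}}\label{sec:lb}
Subsection~\ref{sec:collision} proves our statement about dense families of
graphs, and Subsection~\ref{sec:reduction} applies it to streams.

\subsection{Monotone Collisions}\label{sec:collision}
Let $E$ be the set of the $N=\binom n2$ pairs from $[n]$. We identify simple
graphs with vectors in $\{\pm1\}^E$, where $+1$ marks an edge. In this
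subsection and in Section~\ref{sec:approx}, $n$ is sufficiently large.

\begin{theorem}\label{thm:collision}
There is a constant $c$ with the following property. Let $q\ge\sqrt n\ln^cn$,
and let $\F_1,\dots,\F_q\subseteq\{\pm1\}^E$ each have size at least
$2^{N-N/\ln^9n}$. Then there are $x_i,x_i'\in\F_i$ and a set $S\subset[n]$ such
that $\sum_i(x_i'-x_i)$ is nonnegative on all pairs that cross $S$, and
positive on at least one.
\end{theorem}

A \emph{combination} of finitely supported random vectors $X_1,\dots,X_q$ is a
vector $\sum_i(x_i'-x_i)$ with $x_i,x_i'\in\supp X_i$. We prove the following
lemma in Section~\ref{sec:approx}.

\begin{lemma}[Approximation Lemma]\label{lem:approx}
For every poly-logarithmic $L_0\ge1$ there is a poly-logarithmic $\Delta$ such
that the following holds. Let $X_1,\dots,X_q\in\R^N$ be finitely supported and
$L_0$-subgaussian, with $\avg_i\Cov X_i=I$. Let $A$ be an $N\times N$ matrix of
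operator norm at most $2$. Let $t$ be a centered $\sigma^2$-subgaussian vector
with $\|t\|\le n^{5/4}$, where $\sigma\ge\sqrt n$ and
$\sigma\Delta\le q\le n$. Then, with probability at least $1-1/n$ over $t$,
some combination $z$ satisfies $\|A(z-t)\|_\infty\le\Delta$.
\end{lemma}

The next lemma puts arbitrary dense families into a position where
Lemma~\ref{lem:approx} applies. Fix
\[
\eps=\ln^{-3}n,\qquad\lambda=\eps^3,\qquad\eta=n^{-4}.
\]

\begin{lemma}[Common Geometry]\label{lem:geometry}
Let $\F_1,\dots,\F_q\subseteq\{\pm1\}^E$ each have size at least
$2^{N-\lambda N}$. There are a set $B\subseteq E$ and distributions $\nu_i$ on
$\F_i$ such that, with $\Sigma=\avg_i\Cov\nu_i+\eta I$:
\begin{enumerate}
\item $|B|=o(N)$, and under each $\nu_i$ the coordinates in $B$ are constant;
\item $\Exp_{\nu_i}e^{\ip{\theta}{x-\Exp_{\nu_i}x}}\le
e^{\theta^T\Sigma\theta/2\lambda}$ for all $i$ and $\theta$;
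\item $\Sigma\preceq(1+2\eps)I$, and $\Sigma_{ee}\ge1-\eps$ for all $e\notin B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider all choices of a set $B$, distributions $\nu_i$ on $\F_i$ that are
constant on $B$, and a symmetric matrix $Q\succeq(1-\eps)I$. Choose one that
minimizes
\[
\mathcal J=-\avg_iH(\nu_i)+\frac12\tr(Q\Sigma)-\frac\lambda2\ln\det Q
+(N-|B|)\Big(\ln2-\frac{1-\eps}2\Big)+\frac{\eps^2}2|B| .
\]
The minimum exists because $\Sigma\succeq\eta I$. Let $m_{ie}$ be the mean of
$x_e$ under $\nu_i$. Its variance is $1-m_{ie}^2$, and Pinsker's inequality
gives
\begin{equation}\label{eq:pinsker}
\ln2-H_{\nu_i}(x_e)\ge m_{ie}^2/2 .
\end{equation}

\emph{The size of $B$.} The choice $B=\emptyset$, $Q=(1-\eps)I$ and $\nu_i$
uniform shows that $\mathcal J\le3\lambda N$. In the other direction,
$\tr(Q\Sigma)\ge(1-\eps)\avg_i\tr\Cov\nu_i+\eta\tr Q$, and
$\eta y-\lambda\ln y\ge-\lambda\ln(1/\eta)$ for every eigenvalue $y$ of $Q$. By
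subadditivity of entropy,
\[
\mathcal J\ge\avg_i\sum_{e\notin B}
\Big(\ln2-H_{\nu_i}(x_e)-\frac{1-\eps}2m_{ie}^2\Big)
-2\lambda N\ln n+\frac{\eps^2}2|B| .
\]
The sum is nonnegative by~\eqref{eq:pinsker}, so $|B|=O(\eps N\ln n)=o(N)$.

\emph{Optimality in $\nu_i$.} Each $\nu_i$ minimizes
$-H(\nu)+\frac12\tr(Q\Cov\nu)$ among the distributions on the members of $\F_i$
that agree with it on $B$. By Lemma~\ref{lem:gauss}, its centered moment
generating function is at most $e^{\theta^TQ^{-1}\theta/2}$. In particular
$\Cov\nu_i\preceq Q^{-1}\preceq I/(1-\eps)$, and so
$\Sigma\preceq(1+2\eps)I$.

\emph{Optimality in $Q$.} The derivative of $\mathcal J$ in each direction
$vv^T$ is nonnegative, that is, $v^T\Sigma v\ge\lambda v^TQ^{-1}v$. Hence
$Q^{-1}\preceq\Sigma/\lambda$, which gives Item~2.

\emph{Optimality in $B$.} Let $e\notin B$. Add $e$ to $B$, and condition each
$\nu_i$ on a value of $x_e$ drawn from its marginal. In expectation,
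$H(\nu_i)$ drops by $H_{\nu_i}(x_e)$, and $\tr(Q\Cov\nu_i)$ drops by
$\tr(Q\Cov\Exp[x\mid x_e])\ge(1-\eps)(1-m_{ie}^2)$. Since $\mathcal J$ cannot
decrease,
\[
0\le\avg_i\Big(H_{\nu_i}(x_e)-\ln2+\frac{1-\eps}2m_{ie}^2\Big)+\frac{\eps^2}2
\le-\frac\eps2\avg_im_{ie}^2+\frac{\eps^2}2 .
\]
Thus $\avg_im_{ie}^2\le\eps$ and $\Sigma_{ee}\ge1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collision}]
We may assume $q=\lceil\sqrt n\ln^cn\rceil\le n$, taking $x_i=x_i'$ in any
further families. Apply Lemma~\ref{lem:geometry}. Let $A=\Sigma^{1/2}$ and
$X_i=A^{-1}(x_i+\sqrt\eta\,\xi_i)$, where $x_i\sim\nu_i$ and $\xi_i$ is an
independent uniform vector in $\{\pm1\}^E$. Then $\avg_i\Cov X_i=I$, and each
$X_i$ is $L_0$-subgaussian for $L_0=2/\lambda$. Let $\Delta$ be given by
Lemma~\ref{lem:approx}, and put $\tau=4(\Delta+1)$.

Choose $a\in\{\pm1\}^n$ uniformly. Let $S=\{u:a_u=1\}$ and
$\chi_{uv}=-a_ua_v$, so that $\chi_e=1$ exactly when $e$ crosses $S$. For a
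unit vector $\theta$, the variable $\ip\theta\chi$ is centered, has variance
$1$, and is bounded by $n$. By Bonami's inequality, its $p$-norm is at most
$\min(p,n)\le\sqrt{pn}$ for all $p\ge2$. Hence $\chi$ is $O(n)$-subgaussian.
The target $t=\tau A\chi$ is therefore centered and $\sigma^2$-subgaussian for
some $\sigma=\Theta(\tau\sqrt n)$, and $\|t\|\le2\tau n\le n^{5/4}$. For a
large enough constant $c$, we have $q\ge\sigma\Delta$.

By Lemma~\ref{lem:approx}, with probability $1-o(1)$ there is a combination $z$
with $\|Az-\tau\Sigma\chi\|_\infty\le\Delta$. The vectors $\xi_i$ contribute at
most $2q\sqrt\eta\le1$ to each coordinate of $Az$. So there are
$x_i,x_i'\in\supp\nu_i$ such that $y=\sum_i(x_i'-x_i)$ satisfies
\begin{equation}\label{eq:close}
\|y-\tau\Sigma\chi\|_\infty\le\Delta+1=\tau/4 .
\end{equation}

For $e\notin B$, Item~3 of Lemma~\ref{lem:geometry} gives
\[
\sum_{f\ne e}\Sigma_{ef}^2=(\Sigma^2)_{ee}-\Sigma_{ee}^2
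\le\Sigma_{ee}(1+2\eps-\Sigma_{ee})\le4\eps .
\]
By Bonami's inequality with $p=3\ln n$ and Markov's inequality,
$|\sum_{f\ne e}\Sigma_{ef}\chi_f|=O(\sqrt\eps\ln n)\le1/4$ except with
probability $n^{-3}$. Moreover, at least $N/3>|B|$ pairs cross $S$ with
probability $1-o(1)$. Fix $a$ for which all these events hold.
By~\eqref{eq:close}, every crossing pair $e\notin B$ has
$y_e\ge\tau(1-\eps-\frac14-\frac14)>0$, and at least one such pair exists. For
$e\in B$, we have $y_e=0$.
\end{proof}

\subsection{From Monotone Collisions to \textsf{Connectivity}}\label{sec:reduction}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For an integer $k$, put $N=\binom k2$ and $q=2\lceil\sqrt k\ln^ck\rceil$. Let
$k\le n$ be maximal with $qN\le K$. Then $k=\tilde\Omega(K^{2/5})$. If $k$ is
too small for Theorem~\ref{thm:collision} to apply, then $K=O(1)$ and the
$\Omega(n)$ bound of~\cite{hrr98} suffices. Otherwise, fix
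$m=\lfloor n/k\rfloor$ disjoint \emph{blocks} of $k$ vertices. A \emph{batch}
inserts one simple graph on each block, in a fixed order of the pairs. There
are $2^{mN}$ possible batches.

Consider an algorithm with at most $2^s$ memory states and initial state
$w_0$. For $i=1,\dots,q$, let $w_i$ be the state that the largest number of
batches reach from $w_{i-1}$, and let $\mathcal G_i$ be the set of these
batches. Then $|\mathcal G_i|\ge2^{mN-s}$, and every sequence in
$\mathcal G_1\times\dots\times\mathcal G_q$ ends in the state $w_q$.

Let $\F_{ij}$ be the projection of $\mathcal G_i$ to block $j$, and write
$|\F_{ij}|=2^{N-s_{ij}}$. Since $|\mathcal G_i|\le\prod_j|\F_{ij}|$, we have
$\sum_js_{ij}\le s$. Fix a block $j$ with $\avg_is_{ij}\le s/m$. At least $q/2$
indices $i$ satisfy $s_{ij}\le2s/m$.

Suppose that $2s/m\le N/\ln^9k$, and apply Theorem~\ref{thm:collision} to these
families. Extend each $x_i$ and $x_i'$ to a batch of $\mathcal G_i$, and use
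one common batch of $\mathcal G_i$ for each remaining index. We obtain two
streams $\alpha,\alpha'$ that end in the same state, and a subset $S$ of block
$j$. Every pair that leaves $S$ has at least as many copies in $\alpha'$ as in
$\alpha$, and some such pair has more. (No edge joins different blocks.)

Append the same updates to both streams: insert a spanning path of $S$, insert
a spanning path of $V\setminus S$, and delete all copies of edges of $\alpha$
that leave $S$. These are at most $qN\le K$ deletions, and they are legal in
both streams. The first graph is now disconnected and the second is connected,
but the algorithm gives the same answer for both. Hence
\[
s>\frac{mN}{2\ln^9k}=\tilde\Omega(n\cdot k)=\tilde\Omega(n\cdot K^{2/5}).
\qedhere
\]
\end{proof}

\section{Approximating a Target by a Combination}\label{sec:approx}
This section proves Lemma~\ref{lem:approx}. We fix the matrix $A$ and a
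poly-logarithmic $L\ge1$. The quantities $P_0,P_1,\dots$ and $P$ are
poly-logarithmic and depend only on $L$ and $n$.

A \emph{group} is a collection of finitely supported $L$-subgaussian vectors
$X_1,\dots,X_q\in\R^N$ with $\avg_i\Cov X_i\succeq I/L$. A closed, convex,
centrally symmetric set $\W$ is \emph{wide} if $\Pr[Y\in\sqrt v\,\W]\ge1-1/n$
for every $v>0$ and every centered $v$-subgaussian vector $Y$.

\subsection{Tilting One Distribution}
Let $X$ be finitely supported and $L$-subgaussian, with covariance $C$. Put
$\Lambda(\theta)=\ln\Exp e^{\ip\theta{X-\Exp X}}$, so that
$0\le\Lambda(\theta)\le L\|\theta\|^2/2$. An exponential tilt of $X$ need not
have a comparable subgaussian parameter, but a nearby tilt does.

\begin{lemma}\label{lem:prox}
For every $\theta$ there is a $2L$-subgaussian distribution on $\supp X$ whose
mean $\Exp X+m$ satisfies $\|m\|\le5L\|\theta\|$ and
$\ip m\theta\ge\Lambda(\theta)$.
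\end{lemma}
\begin{proof}
Let $\theta'$ maximize $\Lambda(\theta')-L\|\theta'-\theta\|^2$, and reweight
$X$ by $e^{\ip{\theta'}{X}}$. Then
$m=\nabla\Lambda(\theta')=2L(\theta'-\theta)$. By maximality,
$\Lambda(\theta'+h)-\Lambda(\theta')-\ip mh\le L\|h\|^2$ for all $h$, which
says that the new distribution is $2L$-subgaussian. Maximality also gives
\[
L\|\theta'\|^2/2\ge\Lambda(\theta')\ge\Lambda(\theta)+L\|\theta'-\theta\|^2 .
\]
Hence $\|\theta'-\theta\|\le\|\theta\|/(\sqrt2-1)$ and $\|m\|\le5L\|\theta\|$.
Finally, by convexity of $\Lambda$,
\[
\ip m{\theta'}-\Lambda(\theta')=\sup_h\big(\ip mh-\Lambda(h)\big)
\ge\frac{\|m\|^2}{2L}=\ip m{\theta'-\theta},
\]
so $\ip m\theta\ge\Lambda(\theta')\ge\Lambda(\theta)$.
\end{proof}

Next we show that $\Lambda$ grows quadratically in a sufficiently random
direction.

\begin{lemma}\label{lem:growth}
Let $u$ be a finitely supported, centered, $(4/r)$-subgaussian vector with
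$\|u\|\le4$ and $\Exp[u^TCu]\ge1/(16L)$. Then
$\Exp[\Lambda(\kappa u)+\Lambda(-\kappa u)]\ge\kappa^2/P_1$ for all
$0<\kappa\le\sqrt r$.
\end{lemma}
\begin{proof}
Write $\Psi(\theta)=\Lambda(\theta)+\Lambda(-\theta)$. Let $p=1/(512L^2)$ and
$\zeta=1/(256L)$. Let $b=\kappa^2/P_0$, where $P_0\ge16L^2/\zeta^2$ is chosen
below.

Suppose first that $b<\ln(2/p)$, so that $\kappa$ is poly-logarithmic. For an
independent copy $X'$ of $X$, we have
$\Psi(\theta)=\ln\Exp\cosh\ip\theta{X-X'}\ge\ln(1+\theta^TC\theta)$. Since
$u^TCu\le16L$, this gives
$\Exp\Psi(\kappa u)\ge\kappa^2/(16L(1+16L\kappa^2))$, as required.

Now let $b\ge\ln(2/p)$. The event $u^TCu\ge1/(32L)$ has probability at least
$p$, and it implies $\|Cu\|\ge2\zeta$. Let $G$ be the set of values of $u$ in
this event with $\Psi(\kappa u)\le b$. It suffices to show that
$\Pr[G]<p/2$, for then $\Exp\Psi(\kappa u)\ge bp/2$.

Assume that $\Pr[G]\ge p/2$. If $\|v\|\ge2\zeta$ and $\|Cu-v\|\le\zeta$, then
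$\ip u{Cv/\|v\|}\ge\zeta$. For fixed $v$, this has probability at most
$e^{-\zeta^2r/8L^2}\le e^{-2b}$. So a maximal $\zeta$-separated subset of $CG$
has at least $(p/2)e^{2b}\ge e^b$ points. Take $\lceil e^b\rceil$ of them, say
$Cu_j$ with $u_j\in G$, and define $|x|=\max_j|\ip x{u_j}|$.

By Sudakov's inequality, $\Exp|C\gamma|=\Omega(\zeta\sqrt b)$. On the other
hand, $\Lambda(\pm\kappa u_j)\le b$, so
$\Pr[|X-\Exp X|\ge y/\kappa]\le2\lceil e^b\rceil e^{b-y}$ for all $y>0$. Hence
$\Exp|X-\Exp X|^2=O(b^2/\kappa^2)$. Lemma~\ref{lem:super} now gives
$\zeta\sqrt b=O(\sqrt L\log n)\cdot b/\kappa$, that is,
$\sqrt{P_0}=O(\sqrt L\log n/\zeta)$. This is false for a large enough
poly-logarithmic $P_0$.
\end{proof}

\subsection{Steering One Group}
Fix a group $X_1,\dots,X_q$ and parameters $0<\beta\le1$ and
$0<\rho\le n^{10}\beta$. A \emph{move} of $X_i$ is the difference $m$ of the
means of two $2L$-subgaussian distributions on $\supp X_i$, subject to
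\[
\|m\|\le\rho\qquad\text{and}\qquad\|Am\|_\infty\le\beta .
\]
The set $M_i$ of moves of $X_i$ is compact, symmetric, and contains $0$. Define
\[
\|h\|_*=\avg_i\max_{m\in M_i}\ip mh,\qquad T=\{h:\|h\|_*\le1\}.
\]
The set $T$ consists of the directions in which the group moves poorly. We show
that it is small.

\begin{lemma}\label{lem:packing}
If $T$ contains $M\ge2$ points that are $\delta$-separated and lie in a ball of
radius $2\delta$, then $\delta\le P_3/\min(\beta\sqrt{\ln M},\rho)$.
\end{lemma}
\begin{proof}
Let $r=\ln M$. Apply Lemma~\ref{lem:gauss} to the $M$ points with
$Q=(r/4\delta^2)I$. This gives a random point $h$ with mean $c\in T$. Comparing
$c$ with the center of the ball shows that $Z(c)\ge Me^{-r/2}\ge\sqrt2$, so
every point has probability at most $1/\sqrt2$. The vector $u=(h-c)/\delta$ is
centered and $(4/r)$-subgaussian, with $\|u\|\le4$ and $\|u\|_*\le2/\delta$.
Its values are $1$-separated, so $\Exp\|u\|^2\ge\frac12(1-1/\sqrt2)\ge1/8$.

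The numbers $\Exp[u^T\Cov(X_i)u]$ are at most $16L$ and have average at least
$1/(8L)$. So at least a $1/(256L^2)$-fraction of them are at least $1/(16L)$.
Fix such an index $i$, and let
\[
\kappa=\min\big(\beta\sqrt r/P_2,\ \rho/(40L)\big),
\]
where $P_2\ge1$ is chosen below. By Lemma~\ref{lem:growth}, there is a sign
$\varsigma$ with $\Exp\Lambda_i(\varsigma\kappa u)\ge\kappa^2/(2P_1)$, where
$\Lambda_i$ is the function $\Lambda$ of $X_i$. Let $m(u)$ be the vector given
by Lemma~\ref{lem:prox} for $\theta=\varsigma\kappa u$. Then
\[
\|m(u)\|\le20L\kappa,\qquad\Exp\ip{m(u)}{\varsigma u}\ge\kappa/(2P_1).
\]

The vector $Am(u)$ may have a few large coordinates, which we cancel by
pigeonholing. Let the \emph{label} of $u$ be $(2/\beta)Am(u)$ with every
coordinate rounded towards zero. It is an integer vector whose squared norm,
and hence whose $\ell_1$-norm, is at most $s=(80L\kappa/\beta)^2$. So there are
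at most $(2N+1)^s$ labels. If $u$ and $u'$ have the same label, then
$m(u)-m(u')\in M_i$.

Draw $u'$ from the distribution of $u$, independently conditioned on having the
same label. Let $\bar u$ be the conditional mean of $u$ given its label. By
Property~2 of subgaussian vectors, $\Exp\|\bar u\|^2\le(8/r)\,s\ln(2N+1)$.
Therefore
\[
|\Exp\ip{m(u')}{u}|=|\Exp\ip{m(u')}{\bar u}|
\le O(L^2\sqrt{\log n})\cdot\frac{\kappa^2}{\beta\sqrt r}\le\frac\kappa{4P_1}
\]
for a large enough poly-logarithmic $P_2$. Since $M_i$ is symmetric,
$\Exp\max_{m\in M_i}\ip mu\ge\kappa/(4P_1)$. Averaging over $i$ gives
$2/\delta\ge\Exp\|u\|_*\ge\kappa/(1024L^2P_1)$, which proves the lemma.
\end{proof}

\begin{lemma}[Steering Lemma]\label{lem:steer}
There is a wide set $\W$, depending on the group and on $\beta,\rho$, with the
following property. For every $t\in(q\beta/P)\W$ with $\|t\|\le q\rho/P$, there
are a vector $b$ and a $4Lq$-subgaussian random combination $Z$ with
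$\Exp Z=t+b$, such that
\[
\|b\|\le2\rho\sqrt q,\qquad\|Ab\|_\infty\le4\beta\sqrt{q\ln n},
\]
and $b/2$ lies in the convex hull of the combinations.
\end{lemma}
\begin{proof}
We construct $\W$ by chaining. Let $\delta_j=2^{j+1}P_3/\rho$, and let $J\ge0$
be minimal with $\delta_J\ge P_3/\beta$. Then $J=O(\log n)$.
Lemma~\ref{lem:packing} applied to $\{h,-h\}$ shows that $\|h\|\le\delta_J$ for
all $h\in T$. Let $T_J=\{0\}$, and for $j<J$ let $T_j$ be a maximal
$\delta_j$-separated subset of $T$. Every $h\in T_j$ has a parent
$\pi_j(h)\in T_{j+1}$ within distance $2\delta_j$. As $\delta_j>P_3/\rho$,
Lemma~\ref{lem:packing} bounds the number of children of a point by
$\exp(P_3^2/(\beta\delta_j)^2)$. Hence $\ln|T_j|\le2P_3^2/(\beta\delta_j)^2$.
Define
\[
\W=\Big\{y:\ |\ip y{h-\pi_j(h)}|\le2\delta_j\sqrt{2\ln|T_j|+4\ln n}
\ \text{ for all }j<J,\ h\in T_j\Big\}.
\]
By a union bound, a centered $1$-subgaussian vector lies outside $\W$ with
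probability at most $2J/n^2\le1/n$. So $\W$ is wide.

Each threshold in this definition is $O(P_3\sqrt{\log n}/\beta)$, and every
$h\in T$ is within distance $\delta_0$ of $T_0$. So if $y\in\beta\W$ and
$\|y\|\le\rho$, then for all $h\in T$,
\[
\ip yh\le\rho\delta_0+J\cdot O(P_3\sqrt{\log n})\le P
\]
for a suitable poly-logarithmic $P\ge\ln n$. The function $\|\cdot\|_*$ is the
support function of $\avg_i\conv M_i$, so $y/P$ belongs to this set. Taking
$y=Pt/q$, we obtain $t=\sum_iy_i$ with $y_i\in\conv M_i$.

Choose independent random moves $m_i\in M_i$ with $\Exp m_i=y_i$, and put
$b=\sum_i(m_i-y_i)$. Then $\Exp\|b\|^2\le q\rho^2$, so $\|b\|\le2\rho\sqrt q$
with probability at least $3/4$. By Hoeffding's inequality,
$\|Ab\|_\infty\le4\beta\sqrt{q\ln n}$ with probability at least $1-2Nn^{-8}$.
Fix moves that satisfy both bounds. Both $\sum_im_i$ and $\sum_iy_i$ lie in the
convex hull of the combinations, which is symmetric, and so does $b/2$.
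Finally, draw $x_i'$ and $x_i$ independently from the two distributions that
define $m_i$, and let $Z=\sum_i(x_i'-x_i)$.
\end{proof}

\subsection{Cancelling the Errors}
We cannot use the $\ell_\infty$-bound of Lemma~\ref{lem:steer} for the original
target, since that target needs $\beta$ close to $1$. In a first phase we
therefore drive the error $b$ down in $\ell_2$. In a second phase we cancel the
accumulated noise $Z-\Exp Z$, for which small $\beta$ suffices.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $L$ be a sufficiently large constant multiple of $L_0$, and let $P$ be as
in Lemma~\ref{lem:steer}. Put $q_{\min}=\lceil20LP^2\rceil$. Define sizes
\[
q_1=\lceil4P^2\sigma\rceil,\qquad
q_{j+1}=\lceil4\sqrt LP\rceil\,q_j\ \ (1\le j\le4),\qquad q_6=q_5,\qquad
q_{j+1}=\lceil q_j/2\rceil\ \ (j\ge6),
\]
stopping at the first index $k\ge6$ with $q_k\le2q_{\min}$. All sizes are at
least $q_{\min}$, we have $k=O(\log n)$, and
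$\sum_jq_j\le\sigma\Delta\le q$ for a large enough poly-logarithmic $\Delta$.
By the matrix Chernoff bound, we can choose disjoint collections of the $X_i$
of sizes $q_1,\dots,q_k$, each with average covariance at least $I/2$. These
are groups. The vectors outside them contribute $0$ to our combination.

\smallskip
\noindent\textbf{Phase 1.}
Let $R_j=n^{(6-j)/4}$. For $j\le5$, group $j$ uses the parameters $\beta_j=1$
and $\rho_j=PR_j/q_j$. We prepare these groups in the order $j=5,4,\dots,1$.
Group $j$ receives its wide set $\W_j$ from Lemma~\ref{lem:steer}. For
$j\le4$, before doing so, we condition each of its members $X$ on the event
$X-\Exp X\in\sqrt L\,\W_{j+1}$. This event has probability at least $1-1/n$. By
Property~3 of subgaussian vectors and the choice of $L$, the conditioned
collection is still a group. All its combinations lie in
$2q_j\sqrt L\,\W_{j+1}$.

None of this depends on $t$. With probability at least $1-1/n$, the target
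$t_1=t$ lies in $\sigma\W_1\subseteq(q_1/P)\W_1$. Fix such a target. Suppose
inductively that $t_j\in(q_j/P)\W_j$ and $\|t_j\|\le R_j$.
Lemma~\ref{lem:steer} gives $b_j$ and $Z_j$ with $\Exp Z_j=t_j+b_j$ and
\[
\|b_j\|\le2PR_j/\sqrt{q_j}\le R_{j+1},
\]
where we used $q_j\ge4P^2\sqrt n$. For $j\le4$ we also have
$b_j\in4q_j\sqrt L\,\W_{j+1}\subseteq(q_{j+1}/P)\W_{j+1}$, so we may continue
with $t_{j+1}=-b_j$. Drawing $Z_1,\dots,Z_5$ independently, we obtain
\[
Z_1+\dots+Z_5=t+b_5+G_6,
\]
where $\|b_5\|\le1$ and $G_6$ is centered and $20Lq_6$-subgaussian.

\smallskip
\noindent\textbf{Phase 2.}
For $6\le j\le k$, group $j$ uses $\beta_j=P\sqrt{20L/q_j}\le1$ and
$\rho_j=n^4$. Let $\W_j$ be its wide set. Suppose that $G_j$ is centered and
$20Lq_j$-subgaussian. With positive probability,
\[
G_j\in\sqrt{20Lq_j}\,\W_j=(q_j\beta_j/P)\W_j\qquad\text{and}\qquad
\|G_j\|\le n^3 .
\]
Fix such an outcome, and apply Lemma~\ref{lem:steer} with the target $-G_j$.
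Then $G_j+Z_j=b_j+G_{j+1}$, where $G_{j+1}=Z_j-\Exp Z_j$ is centered and
$4Lq_j$-subgaussian, and
\[
\|Ab_j\|_\infty\le4\beta_j\sqrt{q_j\ln n}=4P\sqrt{20L\ln n}.
\]
For $j<k$ we have $4Lq_j\le20Lq_{j+1}$, so the induction continues. The last
noise vector $G_{k+1}$ is $8Lq_{\min}$-subgaussian. We fix an outcome with
$\|AG_{k+1}\|_\infty=O(\sqrt{Lq_{\min}\log n})$.

The sum $z=Z_1+\dots+Z_k$ is a combination of the original vectors, and
\[
\|A(z-t)\|_\infty=\Big\|A\Big(b_5+\sum_{j=6}^kb_j+G_{k+1}\Big)\Big\|_\infty
\le2+4kP\sqrt{20L\ln n}+O\big(\sqrt{Lq_{\min}\log n}\big).
\]
The right-hand side is poly-logarithmic and is bounded independently of
$\sigma$. It is therefore at most $\Delta$ for a suitable choice of $\Delta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The deterministic single-pass space complexity of \textsf{Connectivity} in
multigraph streams with at most $K$ deletions is
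$\tilde\Theta(n\cdot\min(K^{2/5},n))$.

Two related questions remain open. The first is whether the same bound holds
when every prefix of the stream must be a simple graph. The two streams in our
proof differ by many parallel copies of an edge before the noise is cancelled.
The second is the gap between $n^{3/2}$ and $n^{7/4}$ for static
oracles~\cite{pt26}. There we have a single dense family, whereas
Theorem~\ref{thm:collision} needs about $\sqrt n$ of them.

Lemmas~\ref{lem:approx} and~\ref{lem:geometry} make no use of the graph
structure. They may therefore give lower bounds for other deterministic
problems on streams that are too short for a reduction to linear sketches.

\end{document}
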